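# The # product: freeness, a canonical coproduct, and self-duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aval, Novelli and Thibon showed that eight classical combinatorial Hopf algebras are closed under the # product. They stated that all eight are free for it, and found a canonical coproduct only in two trivial cases. We prove a general freeness theorem that covers seven of the eight and uncountably many other algebras. The eighth, PQSym, is not free and admits no Hopf structure for #. We construct a canonical coproduct on WQSym and FQSym. It restricts to binary trees, Baxter permutations and generic rectangulations. In characteristic zero, the resulting Hopf algebras of permutations and of binary trees are free, cofree and self-dual.

## 1. Introduction

### 1.1 Conventions

Let $K$ be a field and $A=\{1<2<\cdots\}$. A word $w=w_0\cdots w_n$ has *degree* $n$. We omit the empty word and regard noncommutative series as functions on words. For $f,g$ of degrees $m,n$,
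$$(f\#g)(w_0\cdots w_{m+n})=f(w_0\cdots w_m)\,g(w_m\cdots w_{m+n}).$$

For a word $w$ over a totally ordered set, $\operatorname{pack}(w)$ replaces the $k$-th smallest letter value by $k$. Put $w[i,j]=\operatorname{pack}(w_i\cdots w_j)$. Let $\mathcal W$ be the set of packed words and $\mathcal P\subset\mathcal W$ the set of permutations.

An element of WQSym is determined by its values on $\mathcal W$, and an element of FQSym by its values on $\mathcal P$. We identify these algebras with the finitely supported functions on $X=\mathcal W$ and $X=\mathcal P$. The bases $\mathbf M_u$ and $\mathbf G_u$ become the indicator functions of single words, and
$$(f\#g)(w)=f(w[0,m])\,g(w[m,m+n]).\tag{1}$$

Given a degree-preserving equivalence $\equiv$ on $X$, let $P_C$ be the indicator function of a class $C$. Let $H(\equiv)$ be the span of the $P_C$. The classical examples are as follows.

| Algebra | $X$ | Equivalent words have the same |
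|---|---|---|
| Sym | $\mathcal P$ | descent set |
| PBT | $\mathcal P$ | shape of decreasing binary tree |
| FSym | $\mathcal P$ | Robinson–Schensted recording tableau |
| $\mathfrak{TC}$ | $\mathcal W$ | comparisons between adjacent letters |
| $\mathfrak{TD}$ | $\mathcal W$ | plane tree, obtained by splitting recursively at all maxima |

We also use the following family. A *swap* in a permutation exchanges two consecutive values. Its *type* is the word in $\{+,-\}$ that records, for each letter positioned between them, whether it is larger or smaller than both. An *ideal* is a set $F\subseteq\{+,-\}^*$ closed under adding letters at either end. Let $\equiv_F$ be generated by the swaps with type in $F$, and put $H_F=H(\equiv_F)$.

Up to inverting permutations, these are the lattice congruences underlying Reading's Hopf algebras [R1, R2]. There are uncountably many of them. The ideal of words containing $+$ gives PBT. The ideal of words with more than $k$ runs gives Sym for $k=0$, the Baxter algebra for $k=1$, and generic rectangulations for $k=2$.

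### 1.2 Previous results

Aval and Viennot [AV] introduced # on PBT, and Chapoton [C] interpreted it functorially. To my knowledge, the strongest general results are those of Aval, Novelli and Thibon [ANT]:

- PQSym, WQSym, FQSym and the five algebras in the table are closed under #.
- WQSym, FQSym, Sym and $\mathfrak{TC}$ are free for #.
- Sym and $\mathfrak{TC}$ are freely generated in degree one, so they have a canonical coproduct.

Their concluding remarks state that all eight algebras are free, and that for the coproduct "no canonical choice has been found, apart from the trivial cases" of $\mathfrak{TC}$ and Sym.

### 1.3 New results

Pairs of letters are always ordered lexicographically. For $u,w\in X$ of degrees $m,n$, put
$$u\bullet w=\operatorname{pack}\big((w_0,u_0)\cdots(w_0,u_m)\,(w_1,u_m)\cdots(w_n,u_m)\big).$$
For permutations, this replaces the first letter of $w$ by a block of pattern $u$. It is the operation $\bullet$ of [ANT]. Consider two conditions on $\equiv$:

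- **(R)** $u\equiv v$ implies $u[i,j]\equiv v[i,j]$ for all $i\le j$.
- **(I)** $u\equiv v$ implies $u\bullet w\equiv v\bullet w$ for all $w$.

**Theorem A.** *The space $H(\equiv)$ is closed under # if and only if it is closed under concatenation, if and only if* (R) *holds. If* (R) *and* (I) *hold, then $(H(\equiv),\#)$ is freely generated by a subset of the $P_C$, even over $\mathbb Z$.*

*This applies to WQSym, FQSym, the five algebras in the table, every $H_F$, and every algebra defined by a plactic-like monoid (§2.3).*

For FSym we also describe the generators explicitly (Proposition 3).

**Theorem B.** *Over any field, $(\mathrm{PQSym},\#)$ admits no Hopf algebra structure, graded or not. In particular, it is not free.*

For $u,v\in X$ of degrees $m,n$, define
$$u*v=\sum_{\pi}\operatorname{pack}\big((u_{i_0},v_{j_0})(u_{i_1},v_{j_1})\cdots(u_{i_{m+n}},v_{j_{m+n}})\big).\tag{2}$$
Here $\pi=(i_k,j_k)_k$ runs over the lattice paths from $(0,0)$ to $(m,n)$ with steps $(1,0)$ and $(0,1)$. Define $\Delta$ by
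$$(\Delta f)(u\otimes v)=f(u*v).$$
This definition involves no choice of generators.

**Theorem C.**

1. *With # and $\Delta$, WQSym and FQSym are connected graded Hopf algebras. Restriction from $\mathcal W$ to $\mathcal P$ is a Hopf morphism.*
2. *On $\mathfrak{TC}\subset\mathrm{WQSym}$ and $\mathrm{Sym}\subset\mathrm{FQSym}$, $\Delta$ is the coproduct of* [ANT].
3. *If $F$ is closed under doubling a letter, then $H_F$ is a Hopf subalgebra of FQSym. In characteristic zero the converse holds.*

In particular, PBT, the Baxter algebra and the algebra of generic rectangulations are Hopf algebras for # and $\Delta$.

A connected graded Hopf algebra of finite type is *cofree* if its graded dual is a free algebra.

**Theorem D.** *The Hopf algebras $(\mathrm{FQSym},\#,\Delta)$ and $(\mathrm{PBT},\#,\Delta)$ are cofree if and only if $\operatorname{char}K=0$. In that case they are self-dual, and their Lie algebras of primitive elements are free. The dimensions of these Lie algebras in degrees $1,2,3,\dots$ are $2,2,8,44,296,\dots$ and $2,1,2,5,14,\dots$ respectively.*

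The coproduct $\Delta$ does not preserve FSym or $\mathfrak{TD}$ (§4.3). For these two algebras we obtain Hopf structures only by declaring the free generators of Theorem A primitive.

## 2. Stability and freeness

### 2.1 Stability

**Lemma 1.** *Consider a length-preserving equivalence on nonempty words over $A$, with finitely many classes in each length. The following are equivalent:*

1. *the span of the class indicators is closed under #;*
2. *it is closed under concatenation;*
3. *equivalent words have equivalent factors in the same positions.*

*Proof.* Either product of $P_C$ and $P_D$ is the indicator of the words of a certain length that have a prefix in $C$ and a suffix in $D$. Under condition 3, this set is a union of classes.

Conversely, assume closure under one of the products and let $u\equiv v$. Any proper prefix or suffix of $u$ belongs to a class $C$ or $D$ such that $u$ lies in the support of the product of $P_C$ and $P_D$. Then $v$ lies in that support too. So corresponding prefixes and suffixes of $u$ and $v$ are equivalent. Every factor is a prefix of a suffix. ∎

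Pulling $\equiv$ back to all words, by packing or by standardization, gives the first assertion of Theorem A.

### 2.2 A freeness criterion

We use the following observation repeatedly. Let $B$ be a connected graded algebra, with positive-degree part $B_+$, and let $V\subseteq B_+$ be graded. If multiplication $B\otimes V\to B_+$, or $V\otimes B\to B_+$, is bijective, then $B$ is the tensor algebra on $V$. This follows by induction on the degree.

Under (R), the class $C[i,j]$ is well defined. Write $1$ for the class of degree zero.

**Lemma 2.** *Assume* (R). *Suppose that $\circ$ is a degree-additive operation on classes such that, for $\deg C=m$, $\deg D=n$ and $0\le i\le m$,*
$$1\circ D=D,\qquad (C\circ D)[0,m]=C,\qquad (C\circ D)[i,m+n]=C[i,m]\circ D.\tag{3}$$
*Define a set $\Pi$ by induction on degree: a class of positive degree belongs to $\Pi$ unless it equals $C\circ D$ with $D\in\Pi$ of smaller degree. Then the $P_D$ with $D\in\Pi$ freely generate $H(\equiv)$ over $\mathbb Z$.*

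*Proof.* We first claim the following.

> If $D,D'\in\Pi$, $\deg D'\ge\deg D$, and $D'$ is a suffix of $C\circ D$, then $D'=D$.

Indeed, (3) gives $D'=C'\circ D$ for a suffix $C'$ of $C$. The definition of $\Pi$ forces $C'=1$.

Every class of positive degree has the form $C\circ D$ with $D\in\Pi$. The claim shows that $D$ is unique, and then (3) shows that $C$ is unique.

Fix a total degree and consider the square matrix whose entries are the coefficients of $P_{C\circ D}$ in $P_{C'}\#P_{D'}$, for $D,D'\in\Pi$. By (1), (3) and the claim, its diagonal entries are $1$, and every other entry with $\deg D'\ge\deg D$ is $0$. So the matrix is unitriangular. Multiplication
$$H(\equiv)\otimes\operatorname{span}\{P_D:D\in\Pi\}\longrightarrow H(\equiv)_+$$
is therefore bijective. ∎

Now assume (R) and (I). Choose a representative $w_D$ of each class $D$, and put $[u]\circ D=[u\bullet w_D]$. This is well defined by (I). The identities (3) hold already for words and $\bullet$, directly from its definition. This proves the freeness assertion of Theorem A.

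### 2.3 The examples

For WQSym and FQSym the equivalence is equality, so there is nothing to check.

**The algebras $H_F$.** Suppose that $u$ and $v$ differ by a swap. If $[i,j]$ contains both swapped positions, then $u[i,j]$ and $v[i,j]$ differ by a swap of the same type. Otherwise they are equal. Also, $u\bullet w$ and $v\bullet w$ differ by a swap of the same type. So (R) and (I) hold.

**Plactic-like monoids.** Call a monoid congruence $\sim$ on $A^*$ *plactic-like* if:

- $u\sim v$ exactly when $u,v$ are rearrangements of each other and their standardizations are congruent;
- congruent words have congruent restrictions to every interval of $A$.

These are the usual hypotheses for constructing Hopf subalgebras of FQSym with its classical structure [HNT, G]. The associated equivalence on $\mathcal P$ is $u\equiv v\iff u^{-1}\sim v^{-1}$.

The inverse of $u[i,j]$ is the standardized restriction of $u^{-1}$ to an interval, which gives (R). Moreover, $(u\bullet w)^{-1}=a\,u^{-1}\,b$, where the words $a,b$ depend only on $w$ and $\deg u$. This gives (I). The plactic congruence yields FSym.

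**The algebra $\mathfrak{TC}$.** Condition (R) is clear. The sequence of adjacent comparisons of $u\bullet w$ is that of $u$ followed by that of $w$, which gives (I).

**The algebra $\mathfrak{TD}$.** Two words have the same tree exactly when, on every interval $J$ of positions, they attain their maxima at the same positions. This follows by induction, since $J$ either contains a global maximum or lies in one subtree. Thus (R) holds.

To find the maxima of $u\bullet w$ on $J$, first maximize the first coordinate. This gives a set $J'\subseteq J$ that depends only on $w$ and $m=\deg u$. If $J'$ misses $[0,m]$, all its second coordinates are equal. Otherwise $J'\cap[0,m]$ is an interval $[i,k]$. Any other positions of $J'$ have second coordinate $u_m$, and such positions exist only if $k=m$. Hence the maxima on $J$ are determined by the maxima of $u$ on $[i,k]$. This gives (I) and completes the proof of Theorem A. ∎

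### 2.4 Generators for tableaux

Draw tableaux in English notation. The *code* of a standard tableau with $n+1$ cells is the word $c_1\cdots c_n$ in which $c_i=0$ if $i+1$ lies in the first row, and $c_i$ is the column of $i+1$ otherwise. The code determines the tableau, and every prefix of a code is a code.

**Proposition 3.** *$(\mathrm{FSym},\#)$ is freely generated by the $P_T$ such that the code of $T$ is nonempty and none of its nonempty proper suffixes is a code.*

The generators of degree at most four have codes $0,\ 1,\ 012,\ 102,\ 0112,\ 1002$.

*Proof.* For a tableau $T$ of degree $n$, $T[0,m]$ is its restriction to the entries at most $m+1$. By Schützenberger's theorem, $T[1,n]$ is obtained by removing $1$, performing a jeu de taquin slide, and decreasing all entries by one [S, §3.9].

Let $U$ have degree $m$. Construct $U\circ T$ as follows.

1. Add $m$ to all entries of $T$.
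2. Append the first row of $T$, without its first cell, to the first row of $U$. Let $h_c$ be the resulting column heights.
3. Append each column of $T$, without its top cell, to the column with the same index.

Let $t(k,c)$ be the $k$-th entry appended to column $c$ in step 3. Its right neighbour, if there is one, is $t(k+h_c-h_{c+1},c+1)$, which is larger. The entries of $U$ are smaller than all appended entries. An entry appended to the first row in column $c$ comes from a column of $T$ of index at most $c$, so it is smaller than $t(1,c)$. The column heights are weakly decreasing. Thus $U\circ T$ is standard, and its code is the concatenation of the two codes.

The first two identities in (3) are clear. By iteration, it suffices to prove the third for $i=1\le m$. Remove $1$ from $U\circ T$. The hole first moves as it does in $U$, and reaches a corner $(r,c)$ of $U$.

*Suppose $r=1$.* Then $c\ge2$. When the hole is in column $d\ge c$ of the first row, its right neighbour is the top entry of column $d-c+2\le d$ of $T$. This is smaller than the lower neighbour $t(1,d)$, if the latter exists. The last cell of the row has no lower neighbour. So the hole runs to the end of the first row.

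*Suppose $r\ge2$.* Then $h_{c+1}<h_c=r$. When the hole is in row $h_c+k-1$ of column $c$, any right neighbour is $t(k',c+1)$ with $k'\ge k$. In that case the lower neighbour $t(k,c)$ exists and is smaller. So the hole runs to the end of column $c$.

In both cases the result is $U[1,m]\circ T$, so Lemma 2 applies. Since $\circ$ is concatenation of codes, it is associative. Therefore $\Pi$ consists of the tableaux of positive degree that are not products of two tableaux of positive degree. These are the tableaux in the statement. ∎

## 3. Parking functions: proof of Theorem B

Recall the definition from [ANT]. If $w$ is not a parking function, take the least $d$ such that fewer than $d$ letters of $w$ are at most $d$, and decrease every letter greater than $d$ by one. Repeating this produces a parking function $\operatorname{park}(w)$. The algebra $B=\mathrm{PQSym}$ has the basis $\mathbf G_a=\sum_{\operatorname{park}(w)=a}w$.

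In degree one, $\mathbf G_{11},\mathbf G_{12},\mathbf G_{21}$ are the indicators of $w_0=w_1$, $w_0<w_1$ and $w_0>w_1$. The word $(p,p,p+d)$ parks to $112$ if $d=1$ and to $113$ if $d\ge2$, and likewise for its rearrangements. Hence
$$\mathbf G_{112}=\sum_p(p,p,p+1),\quad \mathbf G_{121}=\sum_p(p,p+1,p),\quad \mathbf G_{211}=\sum_p(p+1,p,p).$$
It follows that
$$\mathbf G_{112}\#\mathbf G_{211}=\sum_p(p,p,p+1,p,p)=\mathbf G_{11}\#\mathbf G_{121}\#\mathbf G_{11}.\tag{4}$$

Put $U=\mathbf G_{112}$, $V=\mathbf G_{211}$ and $I=B_+$. Define linear forms on $B$ by
$$\lambda(f)=f(112)-f(113),\qquad \mu(f)=f(211)-f(311).$$
Both vanish on $I^2$, because a product of two elements of degree one depends only on adjacent comparisons. Also $\lambda(U)=\mu(V)=1$ and $\lambda(V)=\mu(U)=0$.

Suppose that $B$ has a Hopf structure with coproduct $\nabla$, counit $\eta$ and antipode $S$. Let $\varepsilon:B\to K$ be the character with kernel $I$. Then $\theta=(\varepsilon\otimes\mathrm{id})\nabla$ is an algebra automorphism, with inverse $(\varepsilon S\otimes\mathrm{id})\nabla$, and $\eta\theta=\varepsilon$. After transporting the structure by $\theta$, we may assume that the counit is $\varepsilon$.

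Then $\nabla f\in f\otimes1+1\otimes f+I\otimes I$ for all $f\in I$. Work modulo $I^2\otimes B+B\otimes I^2$. The coproduct of the right side of (4) vanishes, while that of the left side is $U\otimes V+V\otimes U$. Applying $\lambda\otimes\mu$ gives $0=1$, a contradiction.

A free algebra always has a Hopf structure, so $B$ is not free. ∎

## 4. The coproduct: proof of Theorem C

Formula (1) is the Alexander–Whitney cup product, and (2) is an unsigned Eilenberg–Zilber shuffle followed by lexicographic ordering. The compatibility argument below adapts the classical one for these two maps [EM].

### 4.1 The Hopf axioms

The vertices of a lattice path are distinct, so (2) sends two permutations to a sum of permutations. The word $1$ is a unit for $*$.

Both $(u*v)*w$ and $u*(v*w)$ are the sum, over monotone lattice paths in a three-dimensional box, of the packed words formed by the lexicographically ordered triples $(u_i,v_j,w_k)$ along the path. Thus $*$ is associative.

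By (1), the coproduct on $KX$ dual to # is
$$\delta(w)=\sum_{k=0}^{\deg w}w[0,k]\otimes w[k,\deg w].$$
A path from $(0,0)$ to $(m,n)$ with a marked vertex $(i,j)$ is the same as a path to $(i,j)$ together with a path from $(i,j)$. Therefore
$$\delta(u*v)=\sum_{i,j}\big(u[0,i]*v[0,j]\big)\otimes\big(u[i,m]*v[j,n]\big)=\delta(u)*\delta(v).$$
So $(KX,*,\delta)$ is a connected graded bialgebra, hence a Hopf algebra, and $K\mathcal P$ is a Hopf subalgebra of $K\mathcal W$. Taking graded duals proves part 1.

Elements of degree one are primitive. Since Sym and $\mathfrak{TC}$ are generated in degree one, part 2 follows.

For example, $12*21=132+213$ and $21*12=231+312$. Writing $1$ for the unit $\mathbf G_1$, we get
$$\Delta\mathbf G_{132}=\mathbf G_{132}\otimes1+\mathbf G_{12}\otimes\mathbf G_{21}+1\otimes\mathbf G_{132}.$$
Thus $\Delta$ is not cocommutative. It cannot be obtained by declaring any set of generators primitive.

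### 4.2 Lattice congruences

For permutations, let $u\langle\alpha_0,\dots,\alpha_m\rangle$ denote the *inflation* of $u$. Each letter $u_i$ is replaced by a block of consecutive values with pattern $\alpha_i$, and the blocks compare as the letters of $u$ do. Grouping the vertices of a path by their first coordinate turns (2) into
$$u*v=\sum_{0=j_0\le j_1\le\cdots\le j_{m+1}=n}u\big\langle v[j_0,j_1],\dots,v[j_m,j_{m+1}]\big\rangle.\tag{5}$$

The subalgebra $H_F$ is a Hopf subalgebra exactly when its annihilator is a two-sided ideal for $*$. This annihilator is spanned by the differences $u-u'$, where $u,u'$ differ by a swap with type in $F$.

**Sufficiency.** Suppose first that $v,v'$ differ by a swap with type in $F$. In any term of (5), at most one piece contains both swapped positions. So corresponding terms of $u*v$ and $u*v'$ are equal or differ by a swap of that same type.

Suppose next that $u,u'$ differ by a swap of type $\omega\in F$ in positions $a<b$. In corresponding terms of $u*v$ and $u'*v$, blocks $a$ and $b$ occupy adjacent intervals of values, in opposite orders. We pass from one term to the other by a sequence of swaps, each involving one letter from each of these two blocks. The type of every such swap has a factor obtained from $\omega$ by repeating letters. It therefore belongs to $F$ if $F$ is closed under doubling.

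**Necessity in characteristic zero.** We use Reading's description of lattice congruences by arcs [R2, §4]. In our notation it gives the following.

> Order the permutations of a given size by inclusion of their sets of inverted pairs of positions. For an ideal $F$, the relation $\equiv_F$ is a lattice congruence. Two permutations that differ by one swap are equivalent if and only if its type lies in $F$.

Let $\omega\in F$ have length $k$. Choose $u<u'$ of degree $k+1$ that differ by a swap of type $\omega$ between their first and last positions. Let $u^{(i)}$ and $u'^{(i)}$ be obtained by inflating position $i$ by $12$. Then
$$u*12=\sum_i u^{(i)},\qquad u'*12=\sum_i u'^{(i)},\qquad u^{(i)}\le u'^{(i)}.$$

If $H_F$ is a Hopf subalgebra, the two sums give the same multiset of classes. Sum a strictly increasing real-valued function on the quotient lattice over both multisets. This forces $u^{(i)}\equiv_F u'^{(i)}$ for every $i$.

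For $1\le i\le k$, these two permutations differ by one swap. Its type is $\omega$ with the $i$-th letter doubled, so that word belongs to $F$. ∎

### 4.3 Two subalgebras that are not preserved

The words $132$ and $231$ are equivalent for both FSym and $\mathfrak{TD}$.

For FSym, compare
$$132*21=2143+2\cdot1432,\qquad 231*21=3241+2431+3421.$$
Only $2143$ has a tableau of shape $(2,2)$.

For $\mathfrak{TD}$, the only terms of $212*132$ and $212*231$ with adjacent comparisons $>,<,>,<$ are $41325$ and $52314$ respectively. Their trees differ.

So neither annihilator is an ideal for $*$.

## 5. Cofreeness: proof of Theorem D

Let $\mathcal D=(K\mathcal P,*)$ be the graded dual of FQSym. The dual $\overline{\mathcal D}$ of PBT is its quotient spanned by nonempty binary trees. Put $x=12$, $y=21$ and $\alpha\oplus\beta=x\langle\alpha,\beta\rangle$.

Formula (2) gives $x^{*k}=k!\,(1\,2\cdots(k+1))$. In positive characteristic, $x$ is therefore a nonzero nilpotent in both algebras, so neither is free. From now on, assume $\operatorname{char}K=0$.

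### 5.1 An invertible operator

For $v$ of degree $n$, formula (5) gives
$$x*v=\sum_{i=0}^n v[0,i]\oplus v[i,n].$$
The terms that end with their maximum add up to $L(v)\oplus1$, where $L$ is the degree-preserving linear map
$$L(v)=v+\sum_{\substack{0\le i<n\\ v_n=\max(v_i,\dots,v_n)}}v[0,i]\oplus v[i,n-1].$$

**Lemma 4.** *$L$ is invertible.*

*Proof.* Regard inversions as pairs of positions. The inversions of $v'=v[0,i]\oplus v[i,n-1]$ arise from those of $v$ as follows:

- those inside $[0,i]$ are kept;
- those inside $[i,n-1]$ are shifted from $(a,b)$ to $(a+1,b+1)$;
- all others are lost.

So there are three possibilities. Either $v'$ has fewer inversions than $v$, or it has equally many and a larger sum $\sum(a+b)$ over its inversions, or $v'=v$.

Order permutations by decreasing number of inversions, and then by increasing value of this sum. The matrix of $L$ is triangular for this order, and its diagonal entries are positive integers. ∎

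### 5.2 Permutations

Call a permutation $p$ of degree $m\ge1$ *prime* if $\{p_0,\dots,p_k\}$ is not an interval for any $0<k<m$. These are the non-interval permutations of [ANT].

Every permutation $w$ of positive degree is uniquely $v\bullet p$ with $p$ prime. Here $v$ is the pattern of the longest proper prefix of $w$ whose values form an interval. Call $p$ the *last factor* of $w$. It is $x$ exactly when $w$ ends with its maximum, and $y$ exactly when $w$ ends with its minimum.

**Lemma 5.** *If $p$ is prime of degree $m\ge2$, then every inflation $p'=p\langle1,\alpha_1,\dots,\alpha_m\rangle$ is prime.*

*Proof.* Suppose that a proper prefix of $p'$ with at least two letters is an interval of values. It ends in some block $k\ge1$.

If $k<m$, no later block has values between two values of this prefix. Then $\{p_0,\dots,p_k\}$ is an interval, a contradiction.

If $k=m$, some letter of block $m$ lies outside the prefix. It is larger than the whole prefix or smaller than the whole prefix. Hence $p_m$ is the maximum or the minimum of $p$. Then $\{p_0,\dots,p_{m-1}\}$ is an interval, again a contradiction. ∎

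**Proposition 6.** *The prime permutations freely generate $\mathcal D$.*

*Proof.* We show that for each prime $p$ there is an invertible degree-preserving map $L_p$ such that
$$p*v=L_p(v)\bullet p+\big(\text{terms whose last factor has degree}>\deg p\big).\tag{6}$$

Let $\deg p=m\ge2$. Each term of (5) has the form
$$p\langle\alpha_0,\dots,\alpha_m\rangle=\alpha_0\bullet p\langle1,\alpha_1,\dots,\alpha_m\rangle.$$
By Lemma 5, the right-hand factor is its last factor. This factor has degree $m$ only for the term with $j_1=n$, which is $v\bullet p$. So (6) holds with $L_p=\mathrm{id}$.

For $p=x$, no term of $x*v$ ends with its minimum. The terms ending with their maximum add up to $L(v)\oplus1=L(v)\bullet x$. So (6) holds with $L_x=L$.

Reversing the order of the values is an automorphism of $\mathcal D$ that respects $\bullet$ and exchanges $x$ and $y$. This gives (6) for $p=y$.

We have $\mathcal D_+=\bigoplus_p\mathcal D\bullet p$. By (6), multiplication $\operatorname{span}\{\text{primes}\}\otimes\mathcal D\to\mathcal D_+$ is block triangular in each degree, with invertible diagonal blocks. Hence it is bijective. ∎

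### 5.3 Binary trees

Write $(S,T)$ for the tree with left subtree $S$ and right subtree $T$, either of which may be empty. Extend this notation linearly. Let $|T|$ be the number of nodes of $T$, and let $g_T=(1,T)$, where $1$ is the one-node tree. Thus $g_\varnothing=x$.

**Proposition 7.** *The algebra $\overline{\mathcal D}$ is freely generated by $y$ and the $g_T$, where $T$ ranges over all binary trees, including the empty one.*

*Proof.* A permutation ends with its maximum exactly when its tree has an empty right subtree. Since $*$ descends to trees, $L$ descends to a map $\overline L$ on $\overline{\mathcal D}$, characterized by
$$x*S=(\overline LS,\varnothing)+(\text{trees with nonempty right subtree}).\tag{7}$$
By Lemma 4, $\overline L$ is surjective in each degree, hence bijective.

Reading words backwards is an automorphism of $\mathcal D$, as one sees by reversing the paths in (2). It induces the mirror map on trees. So (7) gives a bijection $L'$ such that
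$$y*S=(\varnothing,L'S)+(\text{trees with nonempty left subtree}).\tag{8}$$

Now represent $g_T$ by a permutation $g$, whose maximum is then in position $1$. Represent $S$ by a permutation $v$ of degree $n$. In each term of (5) for $g*v$, the maximum lies in block $1$. It has at least one letter on its left and at least $|T|$ letters on its right.

It has exactly $|T|$ letters on its right if and only if $j_2=n$ and $v[j_1,n]$ ends with its maximum. In that case the right subtree is $T$. The left subtree is the tree of $v[0,j_1]\oplus v[j_1,n]$ with its last letter deleted. Summing over $j_1$ gives
$$g_T*S=(\overline LS,T)+\big(\text{trees }(S',T')\text{ with }S'\ne\varnothing,\ |T'|>|T|\big).\tag{9}$$

Finally,
$$\overline{\mathcal D}_+=(\varnothing,\overline{\mathcal D})\oplus\bigoplus_T(\overline{\mathcal D},T).$$
List $y$ first and then the $g_T$ by increasing $|T|$. By (8) and (9), multiplication $\operatorname{span}\{y,g_T\}\otimes\overline{\mathcal D}\to\overline{\mathcal D}_+$ is block triangular in each degree, with invertible diagonal blocks. ∎

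### 5.4 Conclusion

By Theorem A and Propositions 6 and 7, both Hopf algebras are free and cofree. Foissy [F] proved that a connected graded free and cofree Hopf algebra of finite type, over a field of characteristic zero, is self-dual and has a free Lie algebra of primitive elements.

The primitive space is dual to the space of indecomposables of the dual algebra. For FQSym, its dimensions therefore count prime permutations, with generating series
$$1-\Big(\sum_{n\ge0}(n+1)!\,t^n\Big)^{-1}=2t+2t^2+8t^3+44t^4+296t^5+\cdots.$$
For PBT, the dimension is $2$ in degree one and the Catalan number $C_{n-1}$ in degree $n\ge2$. This proves Theorem D. ∎

**Remark.** Theorem D does not extend to Sym, $\mathfrak{TC}$ or WQSym. The duals of the first two are commutative and have at least two generators. In $K\mathcal W$ the word $11$ is central: both $11*v$ and $v*11$ are the sum of all ways to double one letter of $v$. So none of these three duals is free.
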